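# Large deviations of the extreme eigenvalues of random deformations of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_n,B_n$ be deterministic self-adjoint matrices with converging spectral measures, and let $U_n$ be a Haar orthogonal or unitary matrix. We prove a large deviation principle for the $k$ largest eigenvalues of $A_n+U_nB_nU_n^*$, with no restriction on the ranks or on the sizes of the outliers. We compute the rate function of the largest eigenvalue on both sides of its typical value. When one matrix has no outliers, or belongs to the GOE or GUE, the joint rate function is a sum of explicit functions of one variable. This gives a closed form for the rate function of Benaych-Georges, Guionnet and Maïda for Haar perturbations, and proves a conjecture of Boursier and Guionnet.

## 1. Introduction

The typical spectrum of a sum of two large matrices in generic position is well understood. The bulk is a free convolution, and outliers of the summands produce outliers of the sum at explicit locations [BBCF]. Much less is known about the probability that the extreme eigenvalues are elsewhere.

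Benaych-Georges, Guionnet and Maïda [BGM] proved a large deviation principle (LDP) for deformations of *finite rank*, with a rate function given by a variational problem over matrix-valued functions. Explicit formulas are known for finite rank deformations of Gaussian matrices [Ma, GH].

For two matrices of full rank, Guionnet and Maïda [GM] treated the largest eigenvalue by tilting with spherical integrals; see also [McK, MP]. Their argument controls deviations above the typical value, and gives an LDP for $A_n+U_nB_nU_n^*$ when this value is the edge of the bulk. It does not reach the event that an outlier is pushed back towards the bulk. Boursier and Guionnet [BG] estimated that event for a GOE matrix plus a matrix with one outlier, and conjectured the answer for several outliers. There are also LDPs for the largest eigenvalue of polynomials in Haar unitary matrices [Au] or Gaussian matrices [GHR], but these polynomials contain no deterministic matrices.

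Here we remove the finite rank hypothesis from the Haar model of [BGM], remove the no-outlier hypothesis from [GM], and prove the conjecture of [BG].

We obtain the LDP by encoding the two matrices in independent matrix coefficients. Such encodings go back to [KN]. They were used for large deviations in [GNR] and, on free groups, in [Au], which is the closest precedent for Section 4. To compute the rate function we combine the tilt of [GM] with an inequality for tensor product multiplicities and a change of variables for rank one perturbations.

## 2. Statement of the results

### 2.1. The models

Let $\mathbb K=\mathbb R$ if $\beta=1$ and $\mathbb K=\mathbb C$ if $\beta=2$. **All LDPs are in the scale $N=\beta n/2$.** Eigenvalues are listed in decreasing order. In the *Haar model*,
$$H_n=A_n+U_nB_nU_n^*,$$
where $A_n,B_n$ are deterministic real diagonal matrices and $U_n$ is Haar distributed on the unitary group of $\mathbb K^n$. In the *Gaussian model*, $U_nB_nU_n^*$ is replaced by a self-adjoint matrix with density proportional to $\exp(-N\operatorname{Tr}X^2/2\sigma^2)$.

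### 2.2. The assumptions

We write $[\ell_\nu,r_\nu]$ for the convex hull of the support of a measure $\nu$. Subscripts $A,B$ stand for $\mu_A,\mu_B$.

**Assumption 2.1.** The norms of $A_n,B_n$ are bounded, and their spectral measures converge weakly to $\mu_A,\mu_B$. For every $i$, the limits
$$a_i=\lim\lambda_i(A_n),\qquad a_i^-=\lim\lambda_{n+1-i}(A_n),$$
and the analogous limits $b_i,b_i^-$, exist. For $i$ large, $a_i=r_A$ and $b_i=r_B$.

The $a_i>r_A$ and $b_i>r_B$ are the *upper outliers*. We put $\mu=\mu_A\boxplus\mu_B$ and $r=r_\mu$. In the Gaussian model, $\mu_B$ is the semicircle law and $b_i=r_B$.

**Assumption 2.2.** There is a dense set $\mathcal D\subset\mathbb R$, containing no atom of $\mu_A$ or $\mu_B$, such that for $s<t$ in $\mathcal D$ the numbers of eigenvalues of $A_n$ and of $B_n$ in $(s,t]$ converge in $\mathbb N\cup\{\infty\}$.

This holds in the usual spiked setting, where finitely many eigenvalues converge outside the support and the others approach it uniformly. It always holds along a subsequence. In the Gaussian model both assumptions concern only $A_n$.

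### 2.3. The general result

**Theorem 2.3.** *Under Assumptions 2.1 and 2.2, in both models and for every $k$, the vector $(\lambda_1(H_n),\dots,\lambda_k(H_n))$ satisfies an LDP with a good rate function, given by (4.3).*

The smallest eigenvalues are treated by changing signs.

### 2.4. The largest eigenvalue

For a compactly supported probability measure $\nu$, set
$$L_\nu(z)=\int\log|z-y|\,d\nu(y),\quad G_\nu=L_\nu',\quad K_\nu(\theta)=\inf\{z\ge r_\nu:G_\nu(z)\le\theta\}\quad(0<\theta\le\infty).$$
Values at the edges are one-sided limits. Put $J_\nu(0,y)=0$ and
$$J_\nu(\theta,y)=\inf_\omega\{\theta\omega-L_\nu(\omega)\}-\log|\theta|-1 .$$
Here the infimum is over $\omega>y$ if $\theta>0$ and $y\ge r_\nu$, and over $\omega<y$ if $\theta<0$ and $y\le\ell_\nu$.

For $b^-\le\ell_B$, let $j_{B,b^-}(\theta)$ equal $J_B(\theta,r_B)$ for $\theta\ge0$ and $J_B(\theta,b^-)$ for $\theta<0$. A star denotes the Legendre transform. Define
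$$\rho_A(a)=K_\mu(G_A(a)),\qquad \mathcal L_A(x;a,b^-)=L_A(a)-L_\mu(x)+j_{B,b^-}^*(x-a),$$
$$\mathcal R(x;a,b)=\sup_{\theta\ge0}\{J_\mu(\theta,x)-J_A(\theta,a)-J_B(\theta,b)\}.$$
Define $\rho_B,\mathcal L_B$ by exchanging $A$ and $B$, and put $\rho=\max\{\rho_A(a_1),\rho_B(b_1)\}$.

**Theorem 2.4.** *In the Haar model, under Assumption 2.1 alone, $\lambda_1(H_n)$ satisfies an LDP with good rate function*
$$I(x)=\begin{cases}+\infty,&x<r,\\[1mm] \displaystyle\sum_{i:\,\rho_A(a_i)>x}\mathcal L_A(x;a_i,b_i^-)+\sum_{i:\,\rho_B(b_i)>x}\mathcal L_B(x;b_i,a_i^-),&r\le x<\rho,\\[4mm] \mathcal R(x;a_1,b_1),&x\ge\rho .\end{cases}$$

The last line is the function of [GM]. In the middle line, the $i$-th largest eigenvalue of each matrix is paired with the $i$-th *smallest* eigenvalue of the other.

### 2.5. The joint rate function

We write $j_B=j_{B,\ell_B}$. In the Gaussian model, $J_B(\theta,\cdot)$ and $j_{B,b^-}(\theta)$ are replaced everywhere by $\sigma^2\theta^2/2$. For $a\ge r_A$, put
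$$I_a(x)=\begin{cases}\mathcal L_A(x;a,\ell_B),&r\le x<\rho_A(a),\\ \mathcal R(x;a,r_B),&x\ge\rho_A(a).\end{cases}$$

**Theorem 2.5.** *Let Assumption 2.1 hold. Consider either the Haar model with $b_1=r_B$ and $b_1^-=\ell_B$, or the Gaussian model. If $a_{k+1}=r_A$, the $k$ largest eigenvalues of $H_n$ satisfy an LDP with good rate function*
$$I(x)=\sum_{i=1}^kI_{a_i}(x_i)\quad\text{if }x_1\ge\dots\ge x_k\ge r,\qquad I(x)=+\infty\quad\text{otherwise}.$$

The rate function does not involve the $a_i^-$, so by extraction their convergence is not needed. The case $k=1$ identifies $I_a$ with the one-outlier rate function. Up to sign and scale, the Gaussian case is therefore [BG, Conjecture 1], for bounded deterministic matrices as in that paper.

**Corollary 2.6.** *Let $B_n$ have no outliers at either end. Let $A_n$ have finitely many fixed nonzero eigenvalues, the positive ones being $\gamma_1\ge\dots\ge\gamma_k$. Then the rate function of the $k$ largest eigenvalues is*
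$$\sum_{i=1}^k\big[\log\gamma_i-L_\mu(x_i)+j_B^*(x_i-\gamma_i)\big],\qquad x_1\ge\dots\ge x_k\ge r .$$

This is the rate function of the main theorem of [BGM] for the orthonormalized model built on Gaussian vectors.

**Remark 2.7.** We do not treat the non-Gaussian vectors or the i.i.d. model of [BGM]. When $k\ge2$ and both matrices have outliers, we obtain only the variational formula. A closed form in that case would have to encode Horn's inequalities.

## 3. Scheme of the proofs

Section 4 proves Theorem 2.3. Its variational formula shows that the real rate function dominates the complex one, and that ways of deviating can be superposed. It then suffices to prove upper bounds on probabilities for $\beta=2$ (Section 5), and lower bounds for one outlier at a time (Section 6).

For Theorems 2.4 and 2.5, it is enough to identify the rate function $I$ along an arbitrary subsequence on which Assumption 2.2 holds. Sections 5 and 6 are written in this setting.

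### 3.1. Known results

For a finite list $\theta$, put $S(\theta;M)=\mathbb E\exp\big(N\sum_i\theta_i(UMU^*)_{ii}\big)$. Invariance gives
$$\mathbb E\,S(\theta;H_n)=S(\theta;A_n)S(\theta;B_n).$$
In the Gaussian model the last factor is $\exp(N\sigma^2\sum\theta_i^2/2)$.

**(T1)** [GM, GZ] The spectral measure of $H_n$ lies outside a given neighbourhood of $\mu$ with superexponentially small probability. In particular $I(x)=\infty$ if some $x_i<r$.

**(T2)** [GH, Proposition 1] Let $M_n$ be bounded, with spectral measure tending to $\nu$ and converging extreme eigenvalues. If $\theta_1\ge\dots\ge\theta_k\ge0\ge\theta_{-l}\ge\dots\ge\theta_{-1}$, then
$$\frac1N\log S(\theta;M_n)\to\sum_iJ_\nu(\theta_i,\lim\lambda_i(M_n))+\sum_iJ_\nu(\theta_{-i},\lim\lambda_{n+1-i}(M_n)).$$
By extraction, this estimate is uniform over bounded matrices whose spectral measure is close to $\nu$.

**(T3)** [GM] We have $G_\mu(r)\le\min\{G_A(r_A),G_B(r_B)\}$. By additivity of the $R$-transform, for $0<\theta\le G_\mu(r)$,
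$$K_\mu(\theta)=K_A(\theta)+K_B(\theta)-1/\theta,\qquad J_\mu(\theta,r)=J_A(\theta,r_A)+J_B(\theta,r_B).$$

In the Gaussian model, the norm exceeds a large $\kappa$ with probability at most $e^{-cN\kappa^2}$. Our weights are at most $e^{CN(1+\|H_n\|)}$, so we may restrict to bounded norms when using (T2).

### 3.2. Elementary properties

For $\theta>0$, the definition gives
$$\partial_\theta J_\nu(\theta,y)=\max\{K_\nu(\theta),y\}-\frac1\theta,\qquad J_\nu(\theta,y)=\begin{cases}J_\nu(\theta,r_\nu),&\theta\le G_\nu(y),\\ \theta y-L_\nu(y)-\log\theta-1,&\theta\ge G_\nu(y).\end{cases}\tag{3.1}$$
The function $j_{B,b^-}$ is convex and $C^1$. Its derivative equals the mean $\bar\mu_B$ of $\mu_B$ at $0$. At $-\infty$ it tends to $b^-$ (to $-\infty$ in the Gaussian model). For $x\ge r$, we have $x<\rho_A(a)$ if and only if $G_A(a)<G_\mu(x)$.

Put
$$\Xi(\theta)=J_A(\theta,a_1)+J_B(\theta,b_1),\quad\chi(\theta)=\Xi'(\theta)+1/\theta,\quad\theta_0=\min\{G_\mu(r),G_A(a_1),G_B(b_1)\}.$$
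By (T3), $\chi=K_\mu$ on $(0,\theta_0]$, and $\rho=K_\mu(\theta_0)$.

**Lemma 3.1.**

1. *If $x>\rho$, then $\mathcal R(x;a_1,b_1)>0$ and $\mathbb P(\lambda_1(H_n)\ge x)\to0$.*
2. *If $\rho_A(a)>r$, then $j_{B,b^-}'(G_A(a))=\rho_A(a)-a$. On $[r,\rho_A(a)]$, the function $\mathcal L_A(\cdot\,;a,b^-)$ is lower semicontinuous, nonincreasing, strictly decreasing where finite, and zero at $\rho_A(a)$.*

*Proof.* (1) The derivative of $J_\mu(\theta,x)-\Xi(\theta)$ vanishes for $\theta<G_\mu(x)$ and is positive on $(G_\mu(x),\theta_0)$. For the second assertion, apply Markov's inequality to $S(\theta;H_n)$ and use (T1) and (T2).

(2) The identity and the value at $\rho_A(a)$ follow from (T3) and (3.1). By the identity, the supremum defining $j^*_{B,b^-}(x-a)$ may be restricted to $\theta\le G_A(a)$. For such $\theta$, the function $\theta x-L_\mu(x)$ has derivative at most $G_A(a)-G_\mu(x)<0$. ∎

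## 4. Proof of the large deviation principle

We treat the Haar model. Section 7.2 extends Proposition 4.2 and Lemma 4.3 to the Gaussian model.

### 4.1. Rounding

Take a grid of points of $\mathcal D\setminus\{r_A,r_B\}$, and round each eigenvalue of $A_n$ and $B_n$ up to the grid.

For large $n$, the rounded $A_n$ has eigenvalues $\alpha_1,\dots,\alpha_s$ with multiplicities $n_j\to\infty$, where $n_j/n\to w_j\ge0$. The largest $\alpha_j$ has $w_j>0$. The remaining eigenvalues come from what we call the *finite cells* of the grid, and form a fixed diagonal matrix $\Omega_A$. The same description applies to $B_n$. Let $r^\circ$ be the right edge of the free convolution of the rounded limiting measures.

### 4.2. Independent coefficients

Let $D$ be an integer and let $\Omega$ be a diagonal $m_0\times m_0$ matrix, possibly empty. A *coefficient* is a tuple $c=(\Gamma_1,\dots,\Gamma_s,Y)$ over $\mathbb K$ such that the $\Gamma_j\ge0$ are $D\times D$, $Y$ is $m_0\times D$, and $\sum\Gamma_j+Y^*Y=I$.

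Stack $\Gamma_1^{1/2},\dots,\Gamma_s^{1/2},Y$ into an isometry $T$. Stack $I,0,\dots,0$ into an isometry $T_0$ of the same size. Put
$$R=(T+T_0)(I+\Gamma_1^{1/2})^{-1}(T+T_0)^*-I,\qquad \mathcal B(c)=R\,(\alpha_1I_D\oplus\dots\oplus\alpha_sI_D\oplus\Omega)\,R .$$
Then $R$ is the reflection in the range of $T+T_0$, and $RT_0=T$. The block $\mathcal B(c)$ is continuous in $c$ for the operator norm, uniformly in $D$. We call its first $D$ coordinates the *input* and the others the *output*.

The entropy of $c$ is
$$\operatorname{ent}(c)=-\sum_{w_j>0}w_j\log\det\frac{\Gamma_j}{w_j}=\sum_{w_j>0}w_j\operatorname{Tr}\varphi\Big(\frac{\Gamma_j}{w_j}\Big)+\sum_{w_j=0}\operatorname{Tr}\Gamma_j+\operatorname{Tr}Y^*Y,\tag{4.1}$$
where $\varphi(t)=t-1-\log t$. It vanishes only at the *typical* coefficient $\Gamma_j=w_jI$, $Y=0$. Small entropy forces $c$ to be close to the typical coefficient in norm, uniformly in $D$.

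We now chain these blocks. Start from $E_0=\mathbb K^d$, with $d\ge k$. Step $l\ge0$ uses a coefficient $c_l$, for $A$ if $l$ is even and for $B$ if $l$ is odd. Its input is $E_l$, except that the input of step $1$ is $E_0\oplus E_1$. Its output is a new space $E_{l+1}$, possibly $\{0\}$. The matrices $\Omega_A,\Omega_B$ are included at steps $0$ and $1$ only.

For a sequence $c=(c_l)$, put
$$H(c)=\bigoplus_{l\text{ even}}\mathcal B(c_l)+\bigoplus_{l\text{ odd}}\mathcal B(c_l),\qquad\operatorname{Ent}(c)=\sum_l\operatorname{ent}(c_l).$$
This operator maps $E_{\le M}=E_0\oplus\dots\oplus E_M$ into $E_{\le M+2}$. For $M\ge1$, its compression $H_M(c)$ to $E_{\le M}$ depends only on $c_0,\dots,c_M$. Set
$$\Lambda_i(c)=\max\Big\{r^\circ,\ \sup_M\lambda_i(H_M(c))\Big\},\qquad1\le i\le k .$$

Let $\mathbf A,\mathbf B$ be independent Haar conjugates of the rounded matrices. Identify $E_0,E_1,\dots$ with consecutive coordinate subspaces of $\mathbb K^n$.

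**Lemma 4.1.** *Fix $L\ge2$ and let $n$ be large. After conjugation by a random unitary equal to the identity on $E_0$,*
$$\mathbf A=\bigoplus_{l<L,\ l\text{ even}}\mathcal B(c_l^n)\oplus\tilde A,\qquad \mathbf B=\bigoplus_{l<L,\ l\text{ odd}}\mathcal B(c_l^n)\oplus\tilde B .$$
*Here $c_0^n,\dots,c^n_{L-1},\tilde A,\tilde B$ are independent, and $\tilde A,\tilde B$ are Haar conjugates of deterministic matrices. Each $c_l^n$ satisfies an LDP with rate function $\operatorname{ent}$. Increasing $L$ requires only conjugations equal to the identity on $E_{\le L}$.*

*Proof.* Consider one step. Write the unexplored part of the relevant matrix as $O^*\Delta O$, with $O$ Haar and $\Delta$ diagonal. Cut the first $D$ columns of $O$ into blocks $V_1,\dots,V_s,Y$ according to the $\alpha_j$ and $\Omega$, and put $\Gamma_j=V_j^*V_j$.

These variables have the matrix Dirichlet density. It is proportional to $\prod_j\det\Gamma_j^{\beta(n_j-D+1)/2-1}$ in the coordinates $(\Gamma_1,\dots,\Gamma_{s-1},Y)$, which range over a compact convex set. Laplace's method gives the LDP.

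Multiplying $O$ on the left by a unitary commuting with $\Delta$ turns each $V_j$ into $\Gamma_j^{1/2}$ followed by zero rows. After reordering the rows, we therefore have $O=(R\oplus I)(I_D\oplus W)$. By right invariance, $W$ is Haar and independent of $c$. Thus $O^*\Delta O$ is the conjugate of $\mathcal B(c)\oplus\Delta'$ by $I_D\oplus W$, with $\Delta'$ deterministic. An independent Haar conjugation of $\Delta'$ can be absorbed in $W$.

Now undo the conjugation by $I_D\oplus W$. This leaves the explored part of the other matrix unchanged. It also preserves the law and the independence of its unexplored part. Iterating proves the lemma. ∎

### 4.3. The variational formula

Let $|\cdot|$ be the supremum norm on $\mathbb R^k$. For $\varepsilon>0$, choose a grid of mesh at most $\varepsilon/16$, and set
$$e(x,\varepsilon)=\inf\{\operatorname{Ent}(c):\ d\ge k,\ |\Lambda(c)-x|<\varepsilon\}.\tag{4.2}$$
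Write $\lambda$ for the vector of the $k$ largest eigenvalues. Let $u^+(\varepsilon)\le u^-(\varepsilon)$ be the opposites of the upper and lower limits of $\frac1N\log\mathbb P(|\lambda-x|<\varepsilon)$.

**Proposition 4.2.** $u^-(3\varepsilon)\le e(x,\varepsilon)\le u^+(\varepsilon/16)$.

Since $\lambda$ is exponentially tight, this proves Theorem 2.3, with
$$I(x)=\lim_{\varepsilon\downarrow0}e(x,\varepsilon),\qquad\text{and moreover}\quad e(x,\varepsilon)\le I(x).\tag{4.3}$$

*Proof.* Rounding moves $\lambda$ by at most $\varepsilon/8$. It thus suffices to prove $u^-(\varepsilon)\le e(x,\varepsilon)\le u^+(\varepsilon/4)$ for $\mathbf H=\mathbf A+\mathbf B$.

*First inequality.* Let $c$ have finite entropy and $|\Lambda(c)-x|<\varepsilon$. By (4.1), making $c_l$ typical for all $l\ge L$ changes $H(c)$ by $o_L(1)$ in norm. It also does not increase the entropy. So we may assume that $c_l$ is typical for $l\ge L$.

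In the decomposition of Lemma 4.1, substitute $c_0,\dots,c_{L-1}$ for the random coefficients, and call the resulting sum $\mathbf H'$. The event that the random coefficients are within $\delta$ of these values is independent of $\mathbf H'$ and has probability at least $e^{-N(\operatorname{Ent}(c)+o(1))}$. On this event, $\|\mathbf H-\mathbf H'\|=o_\delta(1)$. It remains to show that $\lambda_i(\mathbf H')\to\Lambda_i(c)$ in probability.

Continue the exploration beyond step $L$. The compression of $\mathbf H'$ to $E_{\le M}$ converges in probability to $H_M(c)$. The spectral measure of $\mathbf H'$ has the same limit as that of $\mathbf H$. Hence $\lambda_i(\mathbf H')\ge\Lambda_i(c)-o(1)$ in probability.

For the converse, form $\mathbf H^0$ from $\mathbf H$ by replacing the entries of $\Omega_A,\Omega_B$ with eigenvalues of unbounded multiplicity. This model has no upper outliers. By Lemma 3.1, $\lambda_1(\mathbf H^0)\le r^\circ+\delta/2$ with probability tending to one. The difference $V=\mathbf H'-\mathbf H^0$ is bounded and supported on $E_{\le L}$.

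A unit eigenvector $\psi$ of $\mathbf H'$ with eigenvalue $z\ge r^\circ+\delta$ satisfies
$$\psi=(z-\mathbf H^0)^{-1}V\psi.$$
Approximating the resolvent by a polynomial shows that $\psi$ is within $\delta$ of $E_{\le M}$, for some $M$ independent of $n$ and $z$. If $\lambda_i(\mathbf H')\ge r^\circ+\delta$, the min-max principle then shows that the $i$-th eigenvalue of the compression is at least $\lambda_i(\mathbf H')-C\delta$. This proves the convergence.

*Second inequality.* Put $\varepsilon'=\varepsilon/4$ and $d=k$. By (T1), we may assume that all $x_i\ge r^\circ-2\varepsilon'$.

Choose the top $k$ eigenvectors of $\mathbf H$ to form a Haar frame independent of $\lambda$. Let $Z$ be the $k\times k$ block of their coordinates in $E_0$. Its density is proportional to $\det(I-Z^*Z)^{N-O(1)}$. For small $t>0$, the event $\mathcal O=\{Z^*Z\ge tI\}$ therefore has probability at least $e^{-CtN}$ when $n$ is large.

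On $\mathcal O$, let $F_i$ be the projection onto $E_0$ of the span of the top $i$ eigenvectors. It has dimension $i$. Let $f$ equal $0$ below $\lambda_i-\varepsilon'$, equal $1$ above $\lambda_i$, and be linear in between. Then $\|f(\mathbf H)v\|\ge\sqrt t\,\|v\|$ for $v\in F_i$. Also, $f(\mathbf H)F_i$ lies in the spectral subspace of $[\lambda_i-\varepsilon',\infty)$.

Approximate $f$ uniformly by a polynomial, whose degree can be chosen independently of $n$ and $\lambda_i$. A polynomial of degree $j$ in $\mathbf H$ maps $E_0$ into $E_{\le2j}$. The min-max principle gives $M_0=M_0(t,\varepsilon')$ such that, on $\mathcal O$,
$$\lambda_i-2\varepsilon'\le\lambda_i(H_M(c^n))\le\lambda_i\qquad(i\le k,\ M\ge M_0).$$

Let $\mathcal C_M$ be the closed set of sequences $c$ such that $|\lambda(H_{M'}(c))-x|\le3\varepsilon'$ for $M_0\le M'\le M$. We have shown that
$$\mathbb P(|\lambda-x|<\varepsilon')\,\mathbb P(\mathcal O)\le\mathbb P(c^n\in\mathcal C_M).$$
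By Lemma 4.1, $u^+(\varepsilon')+Ct\ge\min_{\mathcal C_M}\sum_{l\le M}\operatorname{ent}(c_l)$.

The space of sequences is compact and the entropies are lower semicontinuous. Hence these minima increase to the minimum of $\operatorname{Ent}$ on $\bigcap_M\mathcal C_M$. Every $c$ in this intersection satisfies $|\Lambda(c)-x|\le3\varepsilon'<\varepsilon$. Letting $t\downarrow0$ concludes the proof. ∎

### 4.4. Comparison and superposition

**Lemma 4.3.**

1. *For the same diagonal matrices, the rate function for $\beta=1$ is at least the rate function for $\beta=2$.*
2. *Fix $\varepsilon$ and a grid. Divide the eigenvalues in the finite cells into finitely many groups. Define the $l$-th partial model by moving those outside the $l$-th group to $r_A$ or $r_B$, respectively. Let $I^{(l)}$ be its rate function along a further subsequence. If $x$ lists the $k$ largest coordinates of the vectors $x^{(1)},x^{(2)},\dots\in\mathbb R^k$ taken together, then*
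$$e(x,\varepsilon)\le\sum_lI^{(l)}(x^{(l)}).$$

*Proof.* (1) A real sequence $c$ is also a complex one, with the same entropy and the same $\Lambda(c)$.

(2) The partial models have the same $\alpha_j$ and $w_j$. Their matrices $\Omega_A$, and likewise $\Omega_B$, add up by direct sum to those of the full model. The construction of Section 4.2 respects direct sums, up to permuting coordinates. Under direct sums, entropies add and the lists $\Lambda$ merge. Hence $e(x,\varepsilon)\le\sum_le^{(l)}(x^{(l)},\varepsilon)$, and (4.3) applies to each term. ∎

## 5. Upper bounds on the probabilities

In this section $\beta=2$. The resulting lower bounds on $I$ hold for $\beta=1$ by Lemma 4.3(1).

### 5.1. Removing eigenvalues

Let $\mathsf a,\mathsf b\in\mathbb R^n$ be strictly decreasing. Put $A=\operatorname{diag}(\mathsf a)$, let $\mathbf B$ be a Haar conjugate of $\operatorname{diag}(\mathsf b)$, and let $\mathsf h$ be the spectrum of $A+\mathbf B$. A prime on a matrix means that its first row and column are deleted. Write
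$$\Delta(\mathsf a)=\prod_{i<j}(\mathsf a_i-\mathsf a_j),\qquad\Pi_p(\mathsf a)=\Delta(\mathsf a)/\Delta(\mathsf a_{>p}).$$

**Lemma 5.1.** *As measures on $\mathbb R^n$,*
$$\Pi_1(\mathsf a)\,\mathbb P(\mathsf h\in dy)\le\prod_{j>1}(y_1-y_j)_+\ \mathbb P\big((\mathsf a_1+\mathbf B_{11},\lambda(A'+\mathbf B'))\in dy\big),$$
*where $\lambda(\cdot)$ denotes the whole spectrum.*

The proof is in Section 7.1. We also use the classical description of $\mathbf B'$ [Ba]. It is unitarily invariant, and its spectrum $\mathsf b'$ has density $(n-1)!\,\Delta(\mathsf b')/\Delta(\mathsf b)$ on the set $\{\mathsf b_j\ge\mathsf b'_j\ge\mathsf b_{j+1}\}$. Moreover $\mathbf B_{11}=\sum\mathsf b_j-\sum\mathsf b_j'$.

Take real numbers $\theta_1,\dots,\theta_m$, each labelled $A$ or $B$, such that
$$\theta_l\le\theta_{l'}\quad\text{whenever }l<l'\text{ and their labels differ}.\tag{5.1}$$
Let $\theta^A$ and $\theta^B$ be the two sublists, of lengths $p$ and $q$. Let $\tau$ be another finite list. In the next lemma, the factor $n$ in the exponents, including those defining $S$, stays fixed when the dimension drops.

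**Lemma 5.2.** *If the entries of $\mathsf a,\mathsf b$ lie in $[-\kappa,\kappa]$, with $\kappa\ge1$, then*
$$\mathbb E\Big[\frac{e^{n\sum\theta_l\mathsf h_l}}{\Pi_m(\mathsf h)}S(\tau;\mathsf h_{>m})\Big]\le(2\kappa n)^{pq}\,\frac{e^{n\sum\theta_i^A\mathsf a_i}}{\Pi_p(\mathsf a)}\,\frac{e^{n\sum\theta_j^B\mathsf b_j}}{\Pi_q(\mathsf b)}\,S(\theta^B,\tau;\mathsf a_{>p})\,S(\theta^A,\tau;\mathsf b_{>q}).$$

*Proof.* For $m=0$ this is the product formula of Section 3.1. For $m>0$, assume by symmetry that $\theta_1$ is labelled $A$. Apply Lemma 5.1, and then the induction hypothesis to $(\mathsf a_{>1},\mathsf b')$. It remains to bound
$$\frac{(n-1)!}{\Delta(\mathsf b)}\int e^{n\theta_1(\sum\mathsf b_j-\sum\mathsf b'_j)+n\sum_{j\le q}\theta_j^B\mathsf b'_j}\,\Delta(\mathsf b'_{>q})\,S(\theta^A_{>1},\tau;\mathsf b'_{>q})\,d\mathsf b',$$
where the integral is over the interlacing set.

For $j\le q$, condition (5.1) gives $\theta_1(\mathsf b_j-\mathsf b_j')+\theta_j^B\mathsf b_j'\le\theta_j^B\mathsf b_j$. The first $q$ variables thus contribute at most $(2\kappa)^qe^{n\sum\theta_j^B\mathsf b_j}$.

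The remaining variables interlace $\mathsf b_{>q}$. By the description of $\mathbf B'$ above, applied in dimension $n-q$, they contribute
$$\Delta(\mathsf b_{>q})\,S(\theta^A,\tau;\mathsf b_{>q})/(n-q-1)!.$$
Finally, $(n-1)!/(n-q-1)!\le n^q$. ∎

Perturbing $A_n,B_n$ by $o(1)$ in norm does not affect $I$. We may therefore assume that their eigenvalues are distinct and that, for the finitely many $i$ used below,
$$\liminf\frac1n\sum_{j>i}\log(\lambda_i(A_n)-\lambda_j(A_n))\ge L_A(a_i),\tag{5.2}$$
and similarly for $B_n$. To arrange this, separate the top eigenvalues by gaps tending slowly to zero.

Suppose $\tau_1\ge\tau_2\ge\dots\ge0$. Restrict the expectation in Lemma 5.2 to the event that the top eigenvalues are close to $x$. By (T1), (T2) and (5.2),
$$\begin{aligned}I(x)\ge{}&\sum_{l\le m}[\theta_lx_l-L_\mu(x_l)]+\sum_jJ_\mu(\tau_j,x_{m+j})\\&-\sum_{i\le p}[\theta_i^Aa_i-L_A(a_i)]-\sum_{j\le q}[\theta_j^Bb_j-L_B(b_j)]-s_A-s_B .\end{aligned}\tag{5.3}$$
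Here $s_A,s_B$ are the limits of $\frac1n\log$ of the two spherical integrals on the right of Lemma 5.2, and the $L_A(a_i),L_B(b_j)$ are assumed finite. We bounded $\Pi_m(\mathsf h)$ above by $\prod_{l\le m}\prod_j(x_l+\delta-\mathsf h_j)$, up to a constant, and then let $\delta\downarrow0$.

If $q=0$, averaging over $\mathsf b$ gives (5.3) in the Gaussian model too.

A second inequality removes the top eigenvalue of one matrix together with the bottom eigenvalue of the other. For fixed $x$ and an integer $s\ge0$, put
$$Q_s(\mathsf a,\mathsf b)=\mathbb E[\det(x-A-\mathbf B)^s;\ A+\mathbf B\le x].$$
This quantity is symmetric in $\mathsf a$ and $\mathsf b$.

**Lemma 5.3.** *For every $\omega<\mathsf b_n$,*
$$Q_s(\mathsf a,\mathsf b)\le\frac{(x-\mathsf a_1-\omega)_+^{\,n-1+s}}{\Pi_1(\mathsf a)\prod_{j<n}(\mathsf b_j-\omega)}\,Q_{s+1}(\mathsf a_{>1},\mathsf b_{<n}).$$

*Proof.* Replacing $\mathsf b_n$ by $\omega$ can only increase $Q_s$. Let $y$ be the decreasing spectrum of $x-\mathbf B$ after this replacement, so that $y_1=x-\omega$. Write $\hat Q_s(\mathsf a,y)$ for $Q_s$ in these variables.

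Lebesgue measure on Hermitian matrices induces the measure $v_n\Delta(y)^2dy$ on ordered spectra. Here $v_n/v_{n-1}=\pi^{n-1}/(n-1)!$, which is the volume of the unit ball of $\mathbb C^{n-1}$.

Give $W$ the invariant measure $\det(W)^s1_{W\ge0}\,dW$. The spectrum of $A+W$ then has density $v_n\Delta(y)^2\hat Q_s(\mathsf a,y)$. Integrating out the off-diagonal part of the first column by the Schur complement formula, we find that $(W_{11},W')$ has density at most
$$\frac{v_n}{v_{n-1}}\,(W_{11})_+^{n-1+s}\det(W')^{s+1}1_{W'\ge0}.$$
Integrate Lemma 5.1 over the spectrum of $W$. For almost every ordered $y$, this gives
$$\Pi_1(\mathsf a)\,\Delta(y)^2\,\hat Q_s(\mathsf a,y)\le\Pi_1(y)\,(y_1-\mathsf a_1)_+^{n-1+s}\,\Delta(y_{>1})^2\,\hat Q_{s+1}(\mathsf a_{>1},y_{>1}).$$
This is the claimed inequality. It extends to every strictly ordered $y$, because $\hat Q_s$ is nondecreasing in $y$ and $\hat Q_{s+1}$ is continuous. ∎

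### 5.2. The bound in Theorem 2.4

For $\beta=1$ or $2$, and in both models, Varadhan's lemma with (T1) and (T2) gives
$$\Xi(\theta)=\max_{y\ge r}\{J_\mu(\theta,y)-I(y)\},\qquad\theta>0,\tag{5.4}$$
where $I$ is the rate function of $\lambda_1$. Hence $I\ge\mathcal R(\cdot\,;a_1,b_1)$.

Now fix $r<x<\rho$. Let $p$ and $q$ be the numbers of terms in the two sums of Theorem 2.4, and let $F(x)$ be their total. Let $p_0$ count the indices $i\le p$ with $x-a_i<\bar\mu_B$; they form an initial segment. Define $q_0$ symmetrically.

For $i\le p_0$, the supremum in the Legendre transform is over $\theta<0$. Maximizing in $\theta$ first gives
$$j^*_{B,b_i^-}(x-a_i)=\sup_{\omega<b_i^-}\{L_B(\omega)-\log(x-a_i-\omega)_+\}.\tag{5.5}$$

Starting from $Q_0=\mathbb P(H_n\le x)$, apply Lemma 5.3 successively $p_0$ times, with arbitrary $\omega_i<b_i^-$. Then apply it $q_0$ times with $A$ and $B$ exchanged. Let $\tilde H_n$ be the sum that remains.

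By (T1), each determinant $\det(x-\tilde H_n)$ contributes at most $e^{n(L_\mu(x)+o(1))}$. Optimizing over the $\omega_i$ in (5.5) produces the terms of $F(x)$ with indices up to $p_0$ and $q_0$. We are left with the factor $\mathbb P(\tilde H_n\le x)$.

For $p_0<i\le p$, let $\theta_i^A$ be the least nonnegative solution of $j_B'(\theta)=x-a_i$. By Lemma 3.1, it exists and lies in $[0,G_\mu(x)]$. It is nondecreasing in $i$. Define $\theta_j^B$ symmetrically. Merge the two lists in increasing order, so that (5.1) holds, and apply (5.3) to $\tilde H_n$ with $\tau$ empty.

Since $G_\mu(x)\le G_B(b_{q+1})$, (3.1) gives $s_B=\sum_ij_B(\theta_i^A)$. The same holds for $s_A$. Moreover, for $r\le y\le x$ and $\theta\le G_\mu(x)$,
$$\theta y-L_\mu(y)\ge\theta x-L_\mu(x).$$
Thus (5.3) supplies exactly the remaining terms of $F(x)$, and
$$\limsup\frac1n\log\mathbb P(H_n\le x)\le-F(x).$$
It follows that $I(y)\ge F(x)$ for $y<x$. Letting $x\downarrow y$ and using lower semicontinuity gives $I\ge F$ on $[r,\rho)$.

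### 5.3. The bound in Theorem 2.5

Put
$$\phi_x(\theta)=J_\mu(\theta,x)-J_A(\theta,r_A)-j_B(\theta),\qquad\chi_0=K_A+j_B'.$$
Apply (5.4) to a model without upper outliers. For $\theta\ge G_\mu(r)$, it expresses $J_A(\theta,r_A)+j_B(\theta)+\log\theta+1$ as a maximum of affine functions of $\theta$. Hence $\chi_0$ is nondecreasing on this range.

Also $\phi_x'=\max\{K_\mu,x\}-\chi_0$, and $\chi_0=K_\mu$ below $G_\mu(r)$. Therefore $\phi_x$ is nondecreasing up to
$$\theta^\circ(x)=\sup\{\theta\ge G_\mu(r):\chi_0(\theta)\le x\}\in[G_\mu(r),\infty]$$
and nonincreasing afterwards. We take $\theta^\circ=\infty$ if $G_\mu(r)=\infty$.

Let $x_1\ge\dots\ge x_k\ge r$. Since $\theta^\circ$ is nondecreasing, the indices with $G_A(a_i)<\theta^\circ(x_i)$ form an initial segment $\{1,\dots,p\}$.

Apply (5.3) with $q=0$, arbitrary $\theta_1,\dots,\theta_p$, and $\tau_j=\min\{\theta^\circ(x_{p+j}),T\}$. Optimize over the $\theta_i$ and let $T\to\infty$. For $i>p$, (3.1) gives $J_A(\tau_{i-p},a_i)=J_A(\tau_{i-p},r_A)$. We obtain
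$$I(x)\ge\sum_{i\le p}\mathcal L_A(x_i;a_i,\ell_B)+\sum_{i>p}\sup_{\theta\ge0}\phi_{x_i}(\theta).$$

We check that the $i$-th term is at least $I_{a_i}(x_i)$.

- If $i>p$, then $G_\mu(x_i)\le G_A(a_i)$, so $I_{a_i}(x_i)=\mathcal R(x_i;a_i,r_B)\le\sup\phi_{x_i}$.
- If $i\le p$ and $x_i<\rho_A(a_i)$, there is equality by definition.
- If $i\le p$ and $x_i\ge\rho_A(a_i)$, the function maximized in $\mathcal R(x_i;a_i,r_B)$ equals $\phi_{x_i}$ on $[0,G_A(a_i)]$, and so is nondecreasing there. For larger $\theta$, (3.1) shows that it equals $L_A(a_i)-L_\mu(x_i)+\theta(x_i-a_i)-j_B(\theta)$. This is at most $\mathcal L_A(x_i;a_i,\ell_B)$.

Hence
$$I(x)\ge\sum_{i\le k}I_{a_i}(x_i).\tag{5.6}$$
The assumption $a_{k+1}=r_A$ was not used here.

## 6. Lower bounds on the probabilities

Now $\beta\in\{1,2\}$. In Sections 6.1 and 6.2, $I$ is the rate function of $\lambda_1$, in either model.

### 6.1. Above the typical value

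The following is essentially the lower bound of [GM]. We include a short proof that covers degenerate measures and the Gaussian model.

**Proposition 6.1.** *For $x\ge\rho$, we have $I(x)=\mathcal R(x;a_1,b_1)$. In particular $I(\rho)=0$.*

*Proof.* By Section 5 and Lemma 3.1, $I>0$ away from $\rho$. Hence $I(\rho)=0$.

The function $\chi$ is continuous. At infinity it tends to $\chi(\infty)=a_1+b_1$, or to $+\infty$ in the Gaussian model. For $\rho<x<\chi(\infty)$, choose $\theta>\theta_0$ with $\chi(\theta)=x$, and let $y$ be a maximizer in (5.4).

The differentiable function $\Xi-J_\mu(\cdot,y)$ attains its minimum at $\theta$. Therefore $\max\{K_\mu(\theta),y\}=x$. Since $K_\mu(\theta)\le\rho<x$, we get $y=x$. Thus
$$I(x)=J_\mu(\theta,x)-\Xi(\theta)\le\mathcal R(x;a_1,b_1).$$

The case $x=\chi(\infty)>\rho$ follows because $I$ is lower semicontinuous and $\mathcal R$ is nondecreasing in $x$. For $x>\chi(\infty)$, we have $\mathcal R=\infty$. ∎

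### 6.2. Pushing one outlier down

**Proposition 6.2.** *Suppose that $a=a_1$ is the only upper outlier of the model. Then $I(x)=\mathcal L_A(x;a,b_1^-)$ for $r\le x<\rho_A(a)$.*

*Proof.* Write $j=j_{B,b_1^-}$ and $j_A=j_{A,a_1^-}$. In the Haar model, $j^*(x-a)=\infty$ if $x-a<b_1^-$. By lower semicontinuity of $I$ and Lemma 3.1, we may therefore assume that $x>r$ and that $j'(t)=x-a$ for some $t<G_A(a)$. Note that $t<G_\mu(x)$.

Let $\mathbf B$ be the random summand. Define $A^z$ and $A^0$ by replacing the top eigenvalue of $A_n$ with $z$ and with $\lambda_2(A_n)$, respectively. Put
$$H^0=A^0+\mathbf B,\qquad p(z)=\mathbb P(A^z+\mathbf B\le x).$$

Give $g\in\mathbb K^n$ the measure $\pi(dg)=e^{-Nt\|g\|^2}dg$, where the unit ball has $dg$-volume one. This measure need not be finite. For $M<z$, the substitution $g=(z-M)^{1/2}\tilde g$ and polar coordinates give
$$\pi(M+gg^*\le z)=\det(z-M)^{\beta/2}\int_0^1Nv^{N-1}e^{-Nvtz}S(vt;M)\,dv.\tag{6.1}$$
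We estimate $\mathcal Z=\mathbb E\,\pi(H^0+gg^*\le x)$ in two ways.

*Step 1: a lower bound on $\mathcal Z$.* Fix $r<x'<x$. We claim that
$$\mathbb E[S(t;H^0);\ H^0\le x']\ge e^{N(j_A(t)+j(t)-o(1))}.\tag{6.2}$$
If $t\ge0$, this follows from Lemma 3.1(1), (T2) and (T3).

If $t<0$, the expectation without the restriction has the stated order. To bound the contribution of the complementary event, choose $\theta\in(G_\mu(x'),G_\mu(r))$. By (T2), on that event,
$$S(t;H^0)\le S(\theta,t;H^0)\,e^{-N(J_\mu(\theta,x')-o(1))},$$
apart from the negligible set in (T1). By the product formula and (T3), its contribution is at most
$$\exp N[j_A(t)+j(t)+J_\mu(\theta,r)-J_\mu(\theta,x')+o(1)].$$
Since $J_\mu(\theta,x')>J_\mu(\theta,r)$, this proves (6.2).

Keeping only $v\ge1-1/N$ in (6.1), we obtain
$$\mathcal Z\ge\exp N[L_\mu(x)-tx+j_A(t)+j(t)-o(1)].\tag{6.3}$$

*Step 2: an upper bound on $\mathcal Z$.* Let $\zeta=\lambda_1(A^0+gg^*)$. If $\zeta\ge z>r_A$, then for large $n$ each eigenvalue of $A^0+gg^*$ is at least the corresponding eigenvalue of $A^z$. By invariance of $\mathbf B$,
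$$\mathbb P(H^0+gg^*\le x)\le p(z).$$

For $z>r_A$ with $t\le G_A(z)$, the function $\log v-vtz+j_A(vt)$ is nondecreasing on $(0,1]$. For $t>0$ its derivative is $t(K_A(vt)-z)\ge0$, and for $t\le0$ we use $j_A'\le r_A$. So (6.1) gives
$$\pi(\zeta\le z)\le\exp N[L_A(z)-tz+j_A(t)+o(1)].\tag{6.4}$$

Let $z_0=K_A(G_\mu(x))\in(r_A,a)$, so that $\rho_A(z_0)=x$. Choose $\bar z>a$ as follows.

- If $t>0$, take $\bar z=K_A(t)$. The total mass of $\pi$ is $e^{-N(\log t+1+o(1))}$, which is the right side of (6.4) at $\bar z$.
- If $t\le0$, take $\bar z$ so large that $\{\zeta>\bar z\}$ contributes negligibly compared with (6.3). In the Haar model, $p(\bar z)=0$. In the Gaussian model, testing on $g/\|g\|$ bounds $\mathbb P(H^0+gg^*\le x)$ by $\exp(-N(\|g\|^2-C)_+^2/2\sigma^2)$.

Partition $[z_0,\bar z]$ by points $z_i$, with mesh at most $\delta$, and split $\mathcal Z$ according to the value of $\zeta$. Comparing with (6.3) gives, for large $n$,
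$$1\le\sum_ie^{N(f(z_i)+O(\delta))}\,\tilde p(z_i),\qquad f(z)=L_A(z)-L_\mu(x)+t(x-z)-j(t).\tag{6.5}$$
Here $\tilde p(z_0)=1$, and $\tilde p=p$ at the other points.

*Step 3: conclusion.* Section 5 and Lemma 3.1 give $\tilde p(z)\le e^{-N(\mathcal L_A(x;z,b_1^-)-o(1))}$ for each $z\ge z_0$. Moreover,
$$\mathcal L_A(x;z,b_1^-)-f(z)=j^*(x-z)-t(x-z)+j(t).$$
This function of $z$ is lower semicontinuous and nonnegative. Since $j$ is differentiable, it vanishes only at $z=x-j'(t)=a$.

Given $\varepsilon>0$, the terms of (6.5) with $|z_i-a|\ge\varepsilon$ are therefore exponentially small once $\delta$ is small. As $p$ is nonincreasing, we deduce
$$p(a-\varepsilon)\ge e^{-N(f(a)+O(\varepsilon))},\qquad f(a)=\mathcal L_A(x;a,b_1^-).$$
Since $\|A_n-A^{a-\varepsilon}\|\le2\varepsilon$ for large $n$, letting $\varepsilon\downarrow0$ yields
$$\min_{y\le x}I(y)\le\mathcal L_A(x;a,b_1^-)<\infty.$$
By Section 5 and the strict monotonicity in Lemma 3.1, this minimum can only be attained at $y=x$. ∎

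### 6.3. End of the proofs

We use Lemma 4.3(2), with a grid fine enough that every upper outlier lies in a finite cell.

*Proof of Theorem 2.4.* Only the bound $I(x)\le F(x)$ for $r\le x<\rho$ remains. For each $i$ with $\rho_A(a_i)>x$, form a group consisting of $\lambda_i(A_n)$ and, if it lies in a finite cell, $\lambda_{n+1-i}(B_n)$. Form the symmetric groups for the $b_i$. Put everything else in one last group.

The partial model associated with $a_i$ has $a_i$ as its only upper outlier. The smallest eigenvalue of its second matrix tends to some $b'\le b_i^-$. By Proposition 6.2, its rate at $x$ is
$$\mathcal L_A(x;a_i,b')\le\mathcal L_A(x;a_i,b_i^-).$$
The groups associated with the $b_i$ are treated in the same way. By Proposition 6.1, the last partial model has rate zero at a point not exceeding $x$. Hence $e(x,\varepsilon)\le F(x)$, and we let $\varepsilon\downarrow0$. ∎

*Proof of Theorem 2.5.* Form $k$ groups, the $i$-th containing $\lambda_i(A_n)$ if $a_i>r_A$. Put all other eigenvalues from finite cells in the first group.

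By Propositions 6.1 and 6.2, the largest eigenvalue of the $i$-th partial model has rate function $I_{a_i}$. By the contraction principle, $I_{a_i}(x_i)$ is the minimum of its joint rate function over vectors with first coordinate $x_i$.

We have $I_{r_A}>0$ on $(r,\infty)$. So (5.6) shows that this minimum, when finite, is attained at $(x_i,r,\dots,r)$. Lemma 4.3(2) now gives $I(x)\le\sum_iI_{a_i}(x_i)$, which matches (5.6). ∎

*Proof of Corollary 2.6.* Here $\mu_A=\delta_0$, $\mu=\mu_B$, $L_A(a)=\log a$ and $\rho_A(a)=K_\mu(1/a)$. For $x<\rho_A(a)$ the formula is the definition of $I_a$.

Let $x\ge\rho_A(a)$. The function maximized in $\mathcal R$ is nondecreasing on $[0,1/a]$, where $J_A(\theta,a)=0$. For $\theta\ge1/a$ it equals $\log a-L_\mu(x)+\theta(x-a)-j_B(\theta)$. Since $j_B'(1/a)=\rho_A(a)-a\le x-a$, the supremum of this expression over $\theta\ge1/a$ is its supremum over $\mathbb R$. ∎

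## 7. Appendix

### 7.1. Proof of Lemma 5.1

Let $V_\xi$ be the irreducible representation of $U(n)$ with highest weight $\xi$. Let $e_1,\dots,e_{n-1}$ be the simple raising operators. By [PRV], the multiplicity of $V_\nu$ in $V_\xi\otimes V_\eta$ is
$$\dim\{v\in V_\eta\text{ of weight }\nu-\xi:\ e_i^{\xi_i-\xi_{i+1}+1}v=0\ \text{ for }1\le i<n\}.$$

Drop the condition for $i=1$. The same formula for the subgroup $\mathsf L=U(1)\times U(n-1)$ identifies the resulting larger dimension as the multiplicity of $V_\nu^{\mathsf L}$ in $V_\xi^{\mathsf L}\otimes V_\eta|_{\mathsf L}$.

Let $P(\nu)$ and $P^{\mathsf L}(\nu)$ be the fractions of the total dimension occupied by these two isotypic components. Weyl's dimension formula gives, for dominant $\nu$,
$$P(\nu)\prod_{j>1}(\xi_1-\xi_j+j-1)\le P^{\mathsf L}(\nu)\prod_{j>1}(\nu_1-\nu_j+j-1).$$

We use Heckman's theorem [He], which concerns the restriction of an irreducible representation of highest weight $t\lambda$ to a compact connected subgroup. Choose a component with probability proportional to its dimension. As $t\to\infty$, its highest weight divided by $t$ converges in law. The limit is the dominant representative of the projection of a uniform point of the coadjoint orbit of $\lambda$.

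For integer vectors $\mathsf a,\mathsf b$, take $\xi=t\mathsf a$ and $\eta=t\mathsf b$. Apply the theorem to the diagonal subgroups $U(n)\subset U(n)\times U(n)$ and $\mathsf L\subset\mathsf L\times U(n)$. After rescaling, $P$ converges to the law of $\mathsf h$, and $P^{\mathsf L}$ converges to the law of $(\mathsf a_1+\mathbf B_{11},\lambda(A'+\mathbf B'))$. The inequality passes to the weak limit. Scaling and continuity extend it to real $\mathsf a,\mathsf b$. ∎

### 7.2. The variational formula in the Gaussian model

By [GH, §2], the $j$ largest and $j$ smallest eigenvalues of the Gaussian matrix jointly satisfy an LDP. On ordered vectors lying at or beyond the two edges, its good rate function has the form $\Phi(b)=\sum_i\phi(b_i)$. In the scale $N$, $\phi$ does not depend on $\beta$. It vanishes at $\pm2\sigma$ and increases away from the bulk.

For a finite family $b$ of points outside $[-2\sigma,2\sigma]$, let $B_n^b$ consist of the semicircle quantiles, with the extreme ones replaced by $b$. Let $e^b$ be (4.2) for the Haar model $(A_n,B_n^b)$. Define
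$$e(x,\varepsilon)=\inf_b\{\Phi(b)+e^b(x,\varepsilon)\}.$$

The semicircle law has connected support. Hence, by (T1), if $j>|b|$ and the $2j$ extreme eigenvalues are within $\delta/2$ of those of $B_n^b$, then all eigenvalues are within $\delta$ of those of $B_n^b$, outside a superexponentially unlikely event. The eigenvectors are Haar distributed and independent of the spectrum.

The proof of Proposition 4.2 gave $u^-(2\varepsilon)\le e^b(x,\varepsilon)\le u^+(\varepsilon/8)$ for each of the Haar models $(A_n,B_n^b)$. Restricting to spectra within $\varepsilon$ of that of $B_n^b$, and using Weyl's inequality, gives $u^-(3\varepsilon)\le e(x,\varepsilon)$ in the Gaussian model.

Conversely, fix $T$. Outside an event of probability at most $e^{-TN}$, the norm is bounded and only boundedly many eigenvalues are farther than $\varepsilon/32$ from the bulk. Cover the possible extreme eigenvalues by finitely many balls. Take the balls so small that the spectrum in each is within $\varepsilon/16$ of some $B_n^b$, and that $\Phi\ge\Phi(b)-1/T$ there. A union bound gives
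$$u^+(\varepsilon/16)\ge\min\{T,\ e(x,\varepsilon)-1/T\}.$$
Letting $T\to\infty$ proves Proposition 4.2 in the Gaussian model.

Finally, $\Phi$ is independent of $\beta$ and additive under unions of families. So both parts of Lemma 4.3 remain valid, with only $A_n$ modified in the partial models. ∎
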